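\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\usepackage[most]{tcolorbox}

\tikzset{>=stealth, v/.style={inner sep=1.5pt,font=\small},
 one/.style={->,thick}, two/.style={->,double}, neg/.style={->,thick,dashed}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\slt}{\mathfrak{sl}_3}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\title{Depth vectors and the complexity of leading term strandings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
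The monomials in the vector of an $\sln$ web are recorded by its strandings. Bo et al.\ asked how to find the leading monomial of an arbitrary web, and they found it for a family of basis webs and for $\slt$ webs with no flat vertices. We assign to each face of an $\sln$ web a \emph{depth vector}, computed from shortest paths in the dual graph. If no edge is a \emph{defect} for these vectors, they define a leading term stranding. This holds for all $n$ and contains both earlier results. We then show that a single defect is enough to make the problem intractable. For every $n\geq 3$, computing the leading term is NP-hard, and recognizing leading term strandings is coNP-complete, for webs with exactly one defect; when $n=3$, these webs have exactly one flat vertex. We also show that a stranding whose open strands are all clockwise need not give the leading term. Finally, we give an algorithm that carries any stranding of a web with $f$ bounded faces to a canonical one in at most $\lfloor n/2\rfloor f$ strand reversals, a bound that cannot be improved.
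\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

An $\sln$ web is a weighted plane graph that stands for an invariant vector in a tensor product of fundamental representations of $U_q(\sln)$. The monomials of this vector are recorded by the \emph{strandings} of the web \cite{RT}, and the lexicographically smallest monomial is the \emph{leading term}. Webs with distinct leading terms are linearly independent, which makes leading terms a standard tool for constructing web bases. Bo, Burns, Chen, Marsho, Martin, Mawn, Mohren, Russell, Sales, and Wong \cite{Bo} posed the problem of inferring the leading term of an arbitrary web from its structure. We study this problem in the following form.

\begin{tcolorbox}[boxrule=0.4pt, colback=white, colframe=black]
\begin{center}
\emph{When do distances in the dual graph determine the leading term of a web,\\ and is there an efficient rule that covers all webs?}
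\end{center}
\end{tcolorbox}

\noindent We give a rule for all $n$ under a condition that is checked edge by edge. We then prove that, unless $\mathrm{P}=\mathrm{NP}$, no efficient rule exists once the condition is allowed to fail at even one edge.

The known rules apply to special families. For Kuperberg's nonelliptic $\slt$ webs \cite{Kup}, leading terms were found by Khovanov and Kuperberg \cite{KK} and, in a different order, by Bazier-Matte, Douville, Garver, Patrias, Thomas, and Y{\i}ld{\i}r{\i}m \cite{BDG}. For general $n$, Fontaine \cite{Fon}, building on \cite{FKK}, proved that \emph{coherent} webs are triangular with respect to the Satake basis. Bo et al.\ identify a leading term stranding for the basis webs $G_T$ that they build from tableaux \cite[Theorem 58]{Bo} and for every $\slt$ web with no flat vertices \cite[Theorem 64]{Bo}. The second result uses the distance from each face to the unbounded face. They observe that this distance is too coarse when $n\geq 4$ and that a finer statistic is needed \cite[Remark 67]{Bo}.

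In Section~\ref{sec: depth}, we supply such a statistic. A stranding can be viewed as a height function on faces with values in the weight lattice. We define the \emph{depth vector} of a face through $n-1$ shortest path problems and prove that, in any web, it is the least upper bound of all the heights of that face. If the depth vectors themselves form a height function, we call the web \emph{tame}, and they give a leading term stranding (Theorem~\ref{thm: depth}). Both families treated in \cite{Bo} are tame (Corollary~\ref{cor: families}), and so are some $\slt$ webs with flat vertices. Extremal height functions built from shortest paths go back to Thurston \cite{Thu}, and weight-valued distances in webs to \cite{FKK,Fon}. The difference from coherence is that we do not require a face to be reached by a path of least weight. We also answer the question in \cite[Remark 35]{Bo}: a stranding can have only clockwise open strands without being a leading term stranding (Example~\ref{ex: theta}).

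In Section~\ref{sec: hard}, we prove our main result. For each $n\geq 3$, computing the leading term is NP-hard, and deciding whether a given stranding is a leading term stranding is coNP-complete (Theorem~\ref{thm: hard}). The webs in the proof fail to be tame at exactly one edge, and for $n=3$ they have exactly one flat vertex. Thus neither Theorem~\ref{thm: depth} nor \cite[Theorem 64]{Bo} has an efficient extension to webs with one exception, unless $\mathrm{P}=\mathrm{NP}$. The closest hardness result we know is that of Marx \cite{Marx}, who showed that extending a partial edge-$3$-coloring of a planar bipartite cubic graph is NP-complete. There the precolored edges may lie anywhere, whereas a monomial prescribes only the boundary. Extension from the boundary was studied in dual form by Dvo\v{r}\'ak, Moore, Seifrtov\'a, and \v{S}\'amal \cite{DMSS}, who use maps to the triangular grid to give algorithms for certain short boundaries.

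In Section~\ref{sec: reversal}, we turn to strand reversal. Bo et al.\ prove that reversals connect all strandings of an $\slt$ web \cite[Corollary 72]{Bo}, extending results of Fisk \cite{Fisk} and belcastro and Haas \cite{bH}. They leave open both the case $n\geq 4$ and the following question.

\begin{tcolorbox}[boxrule=0.4pt, colback=white, colframe=black]
\begin{center}
\emph{Can a connecting sequence of strand reversals be found by an algorithm?}
\end{center}
\end{tcolorbox}

\noindent Connectivity alone can be deduced for all $n$ from a theorem of Asratian and Casselgren \cite[Corollary 4.6]{AC}, which says that the proper edge-$n$-colorings of an $n$-regular planar bipartite multigraph are Kempe equivalent. Our contribution is an independent, algorithmic proof with a linear bound: every stranding is at most $\lfloor n/2\rfloor f$ reversals from a canonical one, where $f$ is the number of bounded faces, and this bound is attained (Theorem~\ref{thm: reversal}).

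\section{Webs, strandings, and heights}\label{sec: background}

We follow the conventions of \cite{Bo}. This section recalls them and rewrites strandings as height functions, in the spirit of \cite{FKK,DMSS}.

\subsection{Webs and strandings}

\begin{definition}[Webs]
Fix $n\geq 2$.
\begin{itemize}
\item An \textbf{$\sln$ web} is a finite directed graph $G$, with edge weights in $\{1,\dots,n-1\}$, embedded in the closed half-plane below a horizontal axis. It meets the axis in univalent vertices $v_1,\dots,v_m$, listed from left to right, with incident edges $e_1,\dots,e_m$. Every other vertex is trivalent, and the total weight entering it is congruent modulo $n$ to the total weight leaving it.
\item The \textbf{faces} of $G$ are the components of its complement in the half-plane. We write $U$ for the unbounded face and $F_j$ for the face that meets the axis between $v_j$ and $v_{j+1}$, with $F_0=F_m=U$.
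\item The \textbf{dual graph} $G^*$ has the faces as its vertices. Each edge of $G$ gives an edge of $G^*$ of the same weight, directed from the face on its left to the face on its right.
\item The \textbf{integral depth} of a face is its distance from $U$ in the undirected graph underlying $G^*$. A trivalent vertex is \textbf{flat} if the three faces around it have the same integral depth.
\end{itemize}
\end{definition}

We identify a stranding with its binary labeling, using \cite[Theorem 10]{Bo}. Write $\vec 1$ for the all-ones vector and $|x|$ for the coordinate sum of a vector $x$.

\begin{definition}[Strandings]
Let $G$ be an $\sln$ web.
\begin{itemize}
\item A \textbf{stranding} $S$ assigns to each edge $e$ a vector $b(e)\in\{0,1\}^n$, with $|b(e)|$ equal to the weight of $e$. At each trivalent vertex, the sum of the incoming labels minus the sum of the outgoing labels must be a multiple of $\vec 1$.
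\item For $i<j$, the edges with $b(e)_i\neq b(e)_j$ form disjoint paths and cycles, called \textbf{$(i,j)$-strands}. A strand runs with $e$ if $b(e)_i=1$ and against $e$ otherwise. A strand that is a path has both ends on the axis and is called \textbf{open}; it is \textbf{clockwise} if it ends to the left of where it starts.
\item \textbf{Reversing} an $(i,j)$-strand exchanges the $i$th and $j$th entries of the labels on its edges. The result is again a stranding \textup{\cite[Lemma 15]{Bo}}.
\end{itemize}
\end{definition}

Put $\hat b_j=b(e_j)$ if $e_j$ points toward the axis and $\hat b_j=\vec 1-b(e_j)$ otherwise. The \textbf{monomial} of $S$ is $x_S=x_{\hat b_1}\otimes\cdots\otimes x_{\hat b_m}$, where $x_b$ is the wedge product of the basis vectors $x_i$ with $b_i=1$. We need one fact about the vector of a web.

\begin{theorem}[{\cite[Theorem 51]{RT}; see \cite[Definition 24, Theorem 28]{Bo}}]\label{thm: support}
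A monomial has nonzero coefficient in the vector of $G$ if and only if it equals $x_S$ for some stranding $S$ of $G$.
\end{theorem}

If $|b|=|b'|$, write $x_b\prec x_{b'}$ when $b$ has a $1$ in the first position where $b$ and $b'$ differ. Monomials are compared at the first tensor factor where they differ. By Theorem~\ref{thm: support}, the \textbf{leading term} of $G$ is the smallest of the monomials $x_S$. A stranding that attains it is a \textbf{leading term stranding}.

\subsection{Height functions}

Let $\Lambda=\Z^n/\Z\vec 1$, let $\eps_1,\dots,\eps_n$ be the standard basis vectors, and put $\lambda_k=\eps_1+\dots+\eps_k$, with $\lambda_0=0$. For $1\leq c<n$, the function
\[
s_c(x)=x_1+\dots+x_c-\tfrac{c}{n}|x|
\]
is well defined on $\Lambda$. We write $x\leq y$ if $s_c(x)\leq s_c(y)$ for all $c$; this is the dominance order. Let $W_k\subset\Lambda$ be the set of classes of binary vectors with $k$ ones. Then $-W_k=W_{n-k}$, and $\lambda_k$ is the greatest element of $W_k$.

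\begin{definition}[Steps and heights]
Let $\Gamma$ be a directed graph with edge weights in $\{1,\dots,n-1\}$ and a root vertex $U$.
\begin{itemize}
\item A \textbf{step of weight $k$} traverses an edge of weight $k$ forward or an edge of weight $n-k$ backward. A \textbf{path} is a sequence of consecutive steps.
\item A \textbf{height function} is a map $h$ from the vertices to $\Lambda$ with $h(U)=0$ such that $h(B)-h(A)\in W_k$ for every step of weight $k$ from $A$ to $B$.
\item Let $g$ be any map from the vertices to $\Lambda$. A step of weight $k$ from $A$ to $B$ is \textbf{ascending} for $g$ if $g(B)-g(A)=\lambda_k$. A path is ascending if all its steps are.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem: heights}
The strandings $S$ of $G$ are in bijection with the height functions $h_S$ on $G^*$, where $h_S$ changes by $b(e)$ along the edge dual to $e$. We have $h_S(F_j)-h_S(F_{j-1})=\hat b_j$. If $h_S(F_j)\geq h_{S'}(F_j)$ for all $j$, then $x_S\preceq x_{S'}$.
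\end{lemma}

\begin{proof}
The vertex condition on a stranding says that the prescribed changes sum to zero in $\Lambda$ around each trivalent vertex. The half-plane is simply connected, so this holds exactly when they are the differences of a function on faces. The formula for $\hat b_j$ follows because $F_{j-1}$ is on the left of $e_j$ when $e_j$ points toward the axis. For the last claim, consider the first $j$ with $h_S(F_j)\neq h_{S'}(F_j)$. The $j$th boundary label of $S$ dominates that of $S'$, so it has a $1$ in the first position where the two differ.
\end{proof}

The same argument shows that all paths from $U$ to a face $F$ have the same total weight modulo $n$. We denote this residue by $\tau(F)\in\{0,\dots,n-1\}$.

We will specify webs by their duals. A \textbf{triangulated disk} is a plane directed graph $\Delta$ with weights in $\{1,\dots,n-1\}$ such that the outer face is bounded by a cycle through the root $U$, the bounded faces are triangles, and the weights of the steps around each triangle sum to $0$ modulo $n$. Place a vertex in each triangle, draw an edge across each edge of $\Delta$, and extend the edges that cross the outer cycle to the axis. This gives a web $G$ with $G^*=\Delta$, and $F_0,F_1,\dots,F_m$ is the outer cycle read clockwise from $U$. Note that the congruences hold automatically if $\Delta$ has a height function.

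\section{Leading term strandings from depth vectors}\label{sec: depth}

\subsection{Depth vectors}

\begin{definition}[Depth vectors and defects]
Let $G$ be an $\sln$ web and $F$ a face.
\begin{itemize}
\item The \textbf{$c$-depth} $d_c(F)$ is the minimum of $s_c(\lambda_{k_1}+\dots+\lambda_{k_r})$ over all paths from $U$ to $F$ in $G^*$, where $k_1,\dots,k_r$ are the weights of the steps.
\item The \textbf{depth vector} $\delta(F)\in\Lambda$ is defined by $s_c(\delta(F))=d_c(F)$ for $1\leq c<n$.
\item An edge of $G$, dual to an edge $A\to B$ of weight $k$, is a \textbf{defect} if $\delta(B)-\delta(A)\notin W_k$. The web is \textbf{tame} if it has no defects.
\end{itemize}
\end{definition}

The numbers $d_c(F)+c\,\tau(F)/n$ are integers. They are the partial sums of a vector with coordinate sum $\tau(F)$, and this vector represents $\delta(F)$. Since $s_c(\lambda_k)=\min(c,k)-ck/n$ is positive, each $d_c$ is found by one shortest path computation. The following lemma often identifies $\delta$ directly.

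\begin{lemma}\label{lem: recognize}
Let $g$ map the faces of $G$ to $\Lambda$, with $g(U)=0$ and $g(B)-g(A)\leq\lambda_k$ for every step of weight $k$ from $A$ to $B$.
\begin{enumerate}
\item We have $g(F)\leq\delta(F)$ for all $F$, with equality if some ascending path joins $U$ to $F$.
\item Suppose that $n=3$ and that every face is joined to $U$ in this way. Then every flat vertex is incident to a defect, and the integral depth of $F$ is $(s_1+s_2)(g(F))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing along a path from $U$ to $F$ gives $g(F)\leq\lambda_{k_1}+\dots+\lambda_{k_r}$, with equality if the path is ascending. This proves (1). When $n=3$, the function $s_1+s_2$ equals $1$ on both $\lambda_1$ and $\lambda_2$. So $(s_1+s_2)\circ g$ increases by at most $1$ along any step and by exactly $1$ along an ascending step, and it is therefore the integral depth. Around a trivalent vertex, in one of the two directions, all three steps have weight $1$. If none of the three edges is a defect, then the changes in $g=\delta$ are $\eps_1,\eps_2,\eps_3$ in some order. Since $(s_1+s_2)(\eps_1)=1$, the vertex is not flat.
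\end{proof}

To show that the bound $\delta$ is attained, we use the usual way of splitting an integer into nearly equal parts, as in \cite{LP}. For $a\in\Z$ and $q\geq1$, let $\beta_q(a)$ be the unique vector $x\in\Z^q$ with $|x|=a$ and $x_1\geq\dots\geq x_q\geq x_1-1$. As $a$ increases, the entries of $\beta_q(a)$ are raised one at a time in cyclic order. Hence, for integers $\rho$ and $0\leq\theta\leq q$,
\begin{equation}\label{eq: balance}
\beta_q(a+\theta+q\rho)-\beta_q(a)-\rho\vec 1\ \text{ is a binary vector with $\theta$ ones.}
\end{equation}

\begin{theorem}\label{thm: depth}
Let $G$ be an $\sln$ web, where $n\geq 2$.
\begin{enumerate}
\item[(i)] We have $h_S(F)\leq\delta(F)$ for all strandings $S$ and faces $F$. For each $c$, there is a stranding $S$ with $s_c(h_S(F))=d_c(F)$ for all $F$.
\item[(ii)] The web $G$ is tame if and only if some stranding $S$ satisfies $h_S(F)\geq h_{S'}(F)$ for all strandings $S'$ and faces $F$.
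\item[(iii)] If $G$ is tame, then $\delta$ is the height function of a leading term stranding. The $j$th tensor factor of the leading term is $x_b$, where $b$ is the binary vector representing $\delta(F_j)-\delta(F_{j-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequality in (i) is Lemma~\ref{lem: recognize}(1). Now fix $c$, and define integer functions $a=d_c+c\tau/n$ and $a'=\tau-a$ on the faces. Consider a step of weight $k$ from $A$ to $B$, and put $\theta=d_c(B)-d_c(A)+ck/n$. Extending shortest paths by this step and by its reverse gives
\[
c-\min(c,n-k)\leq\theta\leq\min(c,k).
\]
Thus $0\leq\theta\leq c$ and $0\leq k-\theta\leq n-c$. Write $\tau(B)-\tau(A)=k+n\rho$ with $\rho\in\Z$. Then
\[
a(B)-a(A)=\theta+c\rho,\qquad a'(B)-a'(A)=(k-\theta)+(n-c)\rho,
\]
and in particular $\theta$ is an integer. Let $h(F)$ be the concatenation of $\beta_c(a(F))$ and $\beta_{n-c}(a'(F))$. By \eqref{eq: balance}, $h(B)-h(A)-\rho\vec 1$ is binary with $k$ ones. So $h$ is a height function, and $s_c(h(F))=a(F)-c\tau(F)/n=d_c(F)$. This proves (i).

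By (i), a height function dominates all others if and only if it equals $\delta$. By definition, $\delta$ is a height function if and only if $G$ is tame. This proves (ii), and (iii) follows from Lemma~\ref{lem: heights}.
\end{proof}

\subsection{Tame webs}

Theorem~\ref{thm: depth} contains the two leading term theorems of \cite{Bo}.

\begin{corollary}\label{cor: families}
The following webs are tame: all $\mathfrak{sl}_2$ webs, all $\slt$ webs with no flat vertices, and the webs $G_T$ of \textup{\cite[Construction 43]{Bo}}. In the last two cases, $\delta$ is the height function of the stranding constructed in \textup{\cite{Bo}}.
\end{corollary}

\begin{proof}
For $n=2$, there is only one value of $c$, so Theorem~\ref{thm: depth}(i) shows that $\delta$ is a height function.

An $\slt$ web with no flat vertices has a stranding $S$ whose strand depth equals its integral depth \cite[Theorem 64(i)]{Bo}. In our notation, strand depth is $(s_1+s_2)\circ h_S$. The only elements of $W_1\cup W_2$ on which $s_1+s_2$ equals $1$ are $\lambda_1$ and $\lambda_2$. So shortest paths from $U$ are ascending, and $h_S=\delta$ by Lemma~\ref{lem: recognize}.

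The web $G_T$ and its stranding $S_T$ are built from a system of colored clockwise arcs. By \cite[Lemma 40]{Bo}, each bounded face is separated by a single arc from a face enclosed by fewer arcs. If that arc has color $c$, the corresponding edge of $G_T$ has label $\lambda_c$ and has the given face on its right. By induction, every face is reached by an ascending path, and Lemma~\ref{lem: recognize} applies.
\end{proof}

Coherent webs are also tame. In a coherent web, each face is reached by a path of least weight in the dominance order, and these least weights form a height function \cite[Section 2.1]{Fon}. The next example is not tame, and it is one of the two ingredients of Section~\ref{sec: hard}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \p/\x/\y/\l in {U/0/0/U,B1/-1.4/1/B_1,A1/1.4/1/A_1,O/0/2/O,B2/-1.4/3/B_2,A2/1.4/3/A_2}
 \node[v] (\p) at (\x,\y) {$\l$};
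\foreach \a/\b in {U/A1,A1/A2,A1/B1,B1/O,A2/O,O/B2} \draw[one] (\a)--(\b);
\foreach \a/\b in {U/B1,B1/B2,A1/O,A2/B2} \draw[two] (\a)--(\b);
\end{tikzpicture}
\hspace{.8in}
\begin{tikzpicture}[scale=.9]
\foreach \p/\x/\y/\l in {U/0/0/U,B1/-1.4/1/B_1,A1/1.4/1/A_1,O/0/2/O,B2/-2.2/3/B_2,A2/2.2/3/A_2,X2/-.7/3/X_2,X1/.7/3/X_1,P/0/4/O'}
 \node[v] (\p) at (\x,\y) {$\l$};
\foreach \a/\b in {U/A1,A1/A2,A1/B1,B1/O,A2/O,O/B2,O/X1,B2/X2,X1/X2,P/X1,A2/P,P/B2} \draw[one] (\a)--(\b);
\foreach \a/\b in {U/B1,B1/B2,A1/O,A2/X1,O/X2,P/X2} \draw[two] (\a)--(\b);
\end{tikzpicture}
\caption{The triangulated disks of Examples~\ref{ex: theta} (left) and~\ref{ex: flat} (right). Single arrows have weight $1$ and double arrows have weight $2$.}\label{fig: examples}
\end{figure}

\begin{example}\label{ex: theta}
Let $n\geq 3$, and let $\Theta$ be the triangulated disk on the left of Figure~\ref{fig: examples}. Its outer cycle is $U,B_1,B_2,A_2,A_1$, and it has one interior vertex $O$. Its edges are
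\begin{align*}
\text{weight }1:&\quad U\to A_1,\ A_1\to A_2,\ A_1\to B_1,\ B_1\to O,\ A_2\to O,\ O\to B_2;\\
\text{weight }2:&\quad U\to B_1,\ B_1\to B_2,\ A_1\to O,\ A_2\to B_2.
\end{align*}
For $n=3$, this is dual to the web with a flat vertex in \textup{\cite[Example 66]{Bo}}, up to orientation. Put $g(U)=0$, $g(A_i)=i\lambda_1$, $g(B_i)=i\lambda_2$, and $g(O)=\lambda_1+\lambda_2$. Every vertex is reached by an ascending path. The function $g$ satisfies the height condition on every edge except $A_2\to B_2$, where it changes by $2\eps_2\notin W_2$. Since $2\eps_2\leq\lambda_2$ and $-2\eps_2\leq\lambda_{n-2}$, Lemma~\ref{lem: recognize} gives $\delta=g$. So there is exactly one defect.

Changing the value at $A_2$ to $\eps_1+\eps_2$ turns $g$ into a height function $h^A$. Changing instead the value at $B_2$ to $2\eps_1+\eps_2+\eps_3$ gives a height function $h^B$. The monomial of $h^A$ is smaller than that of $h^B$, as the second tensor factor shows. However, the values of $h^B$ along the boundary, padded with zeros, are
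\[
000,\quad 110,\quad 211,\quad 200,\quad 100,\quad 000.
\]
For each $i<j$, the $i$th coordinate minus the $j$th first weakly increases and then weakly decreases along this list. Open $(i,j)$-strands end where this difference increases and start where it decreases, so all of them are clockwise. Thus, for every $n\geq 3$, having only clockwise open strands does not characterize leading term strandings.
\end{example}

\begin{example}\label{ex: flat}
Let $n=3$, and consider the disk on the right of Figure~\ref{fig: examples}. Keep the values of $g$ above, and put $g(X_1)=2\lambda_1+\lambda_2$, $g(X_2)=\lambda_1+2\lambda_2$, and $g(O')=\lambda_1+\lambda_2$. Then $g$ is a height function, and every vertex other than $O'$ is reached by an ascending path. The paths to $O'$ along the two sides have weights $3\lambda_1$ and $3\lambda_2$. Since $s_2(3\lambda_1)=1=s_2(g(O'))$ and $s_1(3\lambda_2)=1=s_1(g(O'))$, we also have $\delta(O')=g(O')$. So the dual web is tame. It has a flat vertex, because $X_1$, $X_2$, and $O'$ all have integral depth $3$.
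\end{example}

\section{Leading term strandings for webs with one defect}\label{sec: hard}

Fix $n\geq 3$ throughout this section. We reduce from \textsc{Independent Set}, which is NP-complete \cite{Karp}. We first show that certain plane graphs with large faces, called frames, can be triangulated without losing any height functions. We then encode a graph in a frame. Finally, we attach the disk $\Theta$, whose defect forces the leading term to depend on the encoded graph.

\subsection{From a frame to a web}

\begin{definition}[Frames]
A \textbf{frame} is a $2$-connected simple plane directed graph $\Gamma$, with a root $U$ on the outer face and a \textbf{position} $p(A)=(p_1(A),p_2(A))\in\Z^2$ for each vertex $A$, such that:
\begin{itemize}
\item $p(U)=(0,0)$, and every vertex other than $U$ has an incoming edge;
\item each edge $A\to B$ is either a \textbf{plus edge}, with weight $1$ and $p(B)-p(A)=(1,0)$, or a \textbf{minus edge}, with weight $n-1$ and $p(B)-p(A)=(0,1)$.
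\end{itemize}
The \textbf{top height function} of $\Gamma$ is $g=p_1\lambda_1+p_2\lambda_{n-1}$.
\end{definition}

Positions are only labels and have no relation to the embedding. A frame has no directed cycles, so every vertex is reached from $U$ by a directed path, and this path is ascending for $g$. A height function changes by some $\eps_a$ along a plus edge and by some $-\eps_a$ along a minus edge. In both cases we call $a$ the \textbf{color} of the edge. Under $g$, plus edges have color $1$ and minus edges have color $n$.

A \textbf{cell} is a face of a frame bounded by two paths $A\to B\to C$ and $A\to B'\to C$ that have the same two weights in opposite orders. The two weights may be equal.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \p/\x/\y/\l in {A/0/0/A,X/0/1/X,Y/0/2/Y,C/0/3/C,B/-1.7/1.5/B,D/1.7/1.5/B'}
 \node[v] (\p) at (\x,\y) {$\l$};
\foreach \a/\b in {A/B,B/C,A/D,D/C,B/X,D/X,X/Y,C/Y} \draw[one] (\a)--(\b);
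\foreach \a/\b in {A/X,B/Y,D/Y} \draw[two] (\a)--(\b);
\end{tikzpicture}
\hspace{.8in}
\begin{tikzpicture}
\foreach \p/\x/\y/\l in {A/0/0/A,X/-.6/1.5/X,Y/.6/1.5/Y,C/0/3/C,B/-1.8/1.5/B,D/1.8/1.5/B'}
 \node[v] (\p) at (\x,\y) {$\l$};
\foreach \a/\b in {A/B,A/Y,X/C,D/C} \draw[one] (\a)--(\b);
\foreach \a/\b in {B/C,Y/C,A/X,A/D} \draw[neg] (\a)--(\b);
\foreach \a/\b in {X/B,X/Y,D/Y} \draw[two] (\a)--(\b);
\end{tikzpicture}
\caption{Triangulating cells. Single, double, and dashed arrows have weights $1$, $2$, and $n-1$, respectively.}\label{fig: cells}
\end{figure}

\begin{lemma}\label{lem: cell}
A cell can be triangulated with two new vertices so that every height function on its corners extends. Moreover, $g$ has an extension in which each new vertex is reached from a corner by an ascending step.
\end{lemma}

\begin{proof}
Translate heights so that $h(A)=0$. The triangulations are shown in Figure~\ref{fig: cells}.

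Suppose first that all four edges are plus edges. Add edges $B\to X$, $B'\to X$, $X\to Y$, $C\to Y$ of weight $1$ and edges $A\to X$, $B\to Y$, $B'\to Y$ of weight $2$. Write $h(C)=\eps_a+\eps_b$, so that $h(B),h(B')\in\{\eps_a,\eps_b\}$. Since $n\geq 3$, we can choose $c\notin\{a,b\}$. Put $h(Y)=\eps_a+\eps_b+\eps_c$. Put $h(X)=\eps_a+\eps_b$ if $a\neq b$, and $h(X)=\eps_a+\eps_c$ if $a=b$. All seven new edges then satisfy the height condition. For $g$, we have $a=b=1$, and the choice $c=2$ makes $A\to X$ and $B\to Y$ ascending.

If all four edges are minus edges, use the same triangulation with each weight $k$ replaced by $n-k$. The involution $x\mapsto(-x_n,\dots,-x_1)$ of $\Lambda$ exchanges $W_k$ with $W_{n-k}$ and $\lambda_k$ with $\lambda_{n-k}$, so this case reduces to the first.

In the remaining case, we may assume that $A\to B$ is a plus edge and $A\to B'$ is a minus edge. Add plus edges $X\to C$, $A\to Y$, minus edges $A\to X$, $Y\to C$, and edges $X\to B$, $X\to Y$, $B'\to Y$ of weight $2$. Write $h(B)=\eps_a$ and $h(B')=-\eps_b$. If $h(C)\neq0$, then $a\neq b$ and $h(C)=\eps_a-\eps_b$, and we put $h(X)=-\eps_b$ and $h(Y)=\eps_a$. If $h(C)=0$, choose $c\neq a$ and $c'\notin\{b,c\}$, and put $h(X)=-\eps_c$ and $h(Y)=\eps_{c'}$. Again all new edges satisfy the height condition. For $g$, we have $a=1$ and $b=n$, so $A\to X$ and $A\to Y$ are ascending.
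\end{proof}

\begin{proposition}\label{prop: fill}
Given a frame $\Gamma$, we can add vertices and edges inside its bounded faces, in polynomial time, to obtain a triangulated disk $\Delta$ with the following properties.
\begin{enumerate}
\item Every height function on $\Gamma$ extends to $\Delta$, and an extension can be found in polynomial time.
\item The top height function has an extension for which every vertex of $\Delta$ is reached from $U$ by an ascending path.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: cell}, it suffices to enlarge $\Gamma$ to a frame whose bounded faces are all cells, in such a way that every height function extends. We do this in two stages.

Call a vertex on the boundary cycle of a face a \emph{valley} if both of its edges on that cycle leave it. Suppose a bounded face has at least two valleys. Let $B$ be one of them, and let $\alpha$ and $\beta$ be the maximal directed paths from $B$ along the cycle, ending at $A$ and $C$. Inside the face, add a vertex $B'$, a copy of $\beta$ from $A$ to $B'$, and a copy of $\alpha$ from $C$ to $B'$. Positions and heights extend by copying the changes along $\alpha$ and $\beta$. This splits the face into one with a single valley and one with the same length as before and one valley fewer. After repeating this, every bounded face is bounded by two directed paths with the same endpoints.

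Now let $\alpha$ and $\beta$ be the two sides of such a face. Comparing positions shows that they have the same numbers $P$ of plus edges and $Q$ of minus edges, and $P+Q\geq2$ because the graph is simple. We sweep $\alpha$ across the face by \emph{moves}. A move replaces two consecutive edges $A\to B\to C$ of the current path by the other side $A\to B'\to C$ of a new cell. We make the following moves, in order.
\begin{enumerate}
\item[(a)] Bring the plus edges to the front of the path.
\item[(b)] Move each minus edge past each plus edge exactly once.
\item[(c)] Within the block of minus edges and within the block of plus edges, make moves in the positions given by a reduced word for the longest permutation.
\item[(d)] Rearrange the plus and minus edges into the order in which they occur on $\beta$.
\end{enumerate}
Every interior vertex of the path is replaced during (b) or (c). So we may identify the final path with $\beta$, and the face is then tiled by $O((P+Q)^2)$ cells.

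It remains to extend a height function to the new vertices. A move preserves the height of $C$ if the two edges pass each other and keep their colors. There are two further options. If the edges have the same weight, the sequence of colors may be left unchanged. If they are a plus edge and a minus edge of the same color, both may be given any common new color.

On each of $\alpha$ and $\beta$, pair off plus and minus edges of equal color for as long as possible. The unpaired edges record the positive and negative parts of the total change in height, written as a vector in $\Z^n$ with coordinate sum $P-Q$. This vector is the same on both sides. Hence $\alpha$ and $\beta$ have the same unpaired colors and the same number of pairs. Let the edges keep their colors in (a). In (b), recolor each pair as its two members pass each other, so as to obtain the colors of the pairs on $\beta$. Every permutation is a subword of a reduced word for the longest one, so in (c) we can put the colors of each block in the order in which they occur on $\beta$. Let the edges keep their colors in (d). The final path then has the colors of $\beta$.
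\end{proof}

\subsection{From a graph to a frame}

A \textbf{$(P,Q)$-link} is a directed path with $P$ plus edges and $Q$ minus edges, in any order. Given a height function $h$ on a frame, let $z(A)\in\Z^n$ be the representative of $h(A)-g(A)$ with coordinate sum zero. Put
\[
u=-z_1,\qquad t=z_2.
\]
For integers $i$ and $j$, we also write $[i,j]=-i\eps_1+(i-j)\eps_2+j\eps_n$. Thus $z=[i,j]$ gives $u=i$ and $t=i-j$.

\begin{lemma}\label{lem: link}
Consider a $(P,Q)$-link from $A$ to $B$.
\begin{enumerate}
\item Every height function satisfies $u(B)-u(A)\geq\max\{0,\,t(B)-t(A)\}$. If $Q=0$, then $t(B)\geq t(A)$ and $u(B)\leq u(A)+P$. If $P=0$, then $t(B)\leq t(A)$.
\item The link can be colored so that $z(B)-z(A)=[i,j]$ in each of the following cases: $0\leq i\leq P$ and $0\leq j\leq Q$; or $0\leq j\leq i\leq P$; or $0\leq i\leq j\leq Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a plus edge of color $a$, the function $z$ changes by $\eps_a-\eps_1$, so $(u,t)$ changes by $(0,0)$, $(1,1)$, or $(1,0)$. Along a minus edge of color $a$, it changes by $\eps_n-\eps_a$, so $(u,t)$ changes by $(1,0)$, $(0,-1)$, or $(0,0)$. Summing gives (1). For (2), plus edges of colors $1,2,n$ change $z$ by $[0,0],[1,0],[1,1]$, and minus edges of colors $n,2,1$ change it by $[0,0],[0,1],[1,1]$.
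\end{proof}

So every increase in $t$ along a directed path costs an increase in $u$, and a short link limits the total cost. The next construction uses this to count the chosen vertices of a graph.

\begin{construction}\label{con: frame}
Let $H$ be a graph with vertices $1,\dots,N$ and edges $\eta_1,\dots,\eta_r$, where $r\geq1$, and let $1\leq K\leq N$. Put
\[
\mu=N+2,\quad \nu=2N+5,\quad M=\mu\nu(r+2),\quad \kappa_0=N-K+1,\quad \kappa_1=\dots=\kappa_r=K+1.
\]
Build a frame $\Gamma(H,K)$ as follows. The numbers of plus and minus edges in each link are determined by the positions of its endpoints.
\begin{enumerate}
\item \textbf{Outer cycle.} The outer cycle consists of two directed paths from $U$ to a vertex $T$ at position $(M+2,M)$. The left path passes through $A_1$, $A_2$, $L$, at positions $(1,0)$, $(2,0)$, $(2,M)$. The right path passes through $R$, $Z'$, $Z$, at positions $(M,0)$, $(M,M)$, $(M+1,M)$.

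\item \textbf{Columns.} For $0\leq j\leq r$, add a vertex $E_j$ and a $(\kappa_j,0)$-link from $Z$ to $E_j$. Add a directed path from $U$ to $E_j$, called column $j$, that passes through a list of marked vertices. The marks on column $0$ are
\[
\top,\ 1,\ \top,\ 2,\ \top,\ \dots,\ N,\ \top.
\]
For $j\geq1$, the marks on column $j$ come in $N$ consecutive blocks. Block $k$ is $\bot,k,\bot,k$ if $k\in\eta_j$, and it is $\bot,k$ otherwise. The $i$th marked vertex of column $j$ has position
\[
\mu\bigl(i+(j+1)\nu,\ i+(r+1-j)\nu\bigr).
\]

\item \textbf{Wires.} A \textbf{wire} from $A$ to $B$ consists of a new vertex $V$ at position $(p_1(B),p_2(A))$, a link of plus edges from $A$ to $V$, and a link of minus edges from $B$ to $V$. Add wires
\begin{enumerate}
\item from $L$ to every vertex marked $\top$;
\item for $0\leq j<r$ and each $k$, from the last vertex marked $k$ on column $j$ to every vertex marked $k$ on column $j+1$;
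\item for $1\leq j<r$ and each $k$, from every $\bot$ in block $k$ of column $j$ to the first $\bot$ in block $k$ of column $j+1$;
\item from every $\bot$ on column $r$ to $R$.
\end{enumerate}
\end{enumerate}
\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=.95]
\foreach \p/\x/\y/\l in {U/3/-.8/U,A/0/-.2/A_2,L/0/2.5/L,T/0/6.1/T,R/6/2.5/R,Y/6/6.1/Z',Z/3/6.1/Z,E0/2/5.3/E_0,E1/4/5.3/E_1}
 \node[v] (\p) at (\x,\y) {$\l$};
\foreach \i/\l in {1/\top,2/1,3/\top,4/2,5/\top} \node[v] (a\i) at (2,{.9*\i-.2}) {$\l$};
\foreach \i/\l in {1/\bot,2/1,3/\bot,4/1,5/\bot,6/2,7/\bot,8/2} \node[v] (b\i) at (4,{.6*\i-.2}) {$\l$};
\foreach \a/\b in {U/A,A/L,L/T,R/Y,Y/Z,Z/T,Z/E0,Z/E1,U/a1,a1/a2,a2/a3,a3/a4,a4/a5,a5/E0,U/b1,b1/b2,b2/b3,b3/b4,b4/b5,b5/b6,b6/b7,b7/b8,b8/E1}
 \draw[->] (\a)--(\b);
\draw[->] (U)--(6,-.2)--(R);
\foreach \a/\b in {L/a1,L/a3,L/a5,a2/b2,a2/b4,a4/b6,a4/b8,b1/R,b3/R,b5/R,b7/R}
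 \draw[->,red,thick,dotted] (\a)--(\b);
\end{tikzpicture}
\caption{The frame $\Gamma(H,K)$ when $H$ is a single edge. Solid arrows are links and dotted arrows are wires.}\label{fig: frame}
\end{figure}

We check that this is a frame; see Figure~\ref{fig: frame}. A column has fewer than $\nu$ marked vertices, so both coordinates of a marked vertex lie between $\mu+2$ and $M-\mu$. From the positions, we read off two facts. First, the marked vertices cut each column into $(P,Q)$-links with $P,Q\geq\mu$. Second, both links of every wire have length at least $\mu$.

Draw the columns from left to right inside the outer cycle. Together with the links from $Z$, they cut the disk into $r+2$ strips. The wires in each strip join its two sides in an order-preserving way, so they can be drawn without crossings. The graph is obtained from a cycle by repeatedly adding paths between distinct vertices, so it is $2$-connected. It is simple, every vertex other than $U$ has an incoming edge, and its size is polynomial in $N$ and $r$.

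\begin{lemma}\label{lem: sound}
If $\Gamma(H,K)$ has a height function with $t(L)\geq1$ and $u(Z)=0$, then $H$ has an independent set of size $K$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem: link}(1) throughout. A wire from $A$ to $B$ gives $t(A)\leq t(V)\leq t(B)$. The right path gives $t(R)\leq u(R)\leq u(Z)=0$. Hence $t\geq1$ at every $\top$ and $t\leq0$ at every $\bot$. Let $J$ be the set of $k$ such that $t\geq 1$ at the vertex marked $k$ on column $0$. If $k\in J$, then $t\geq1$ at every vertex marked $k$.

List $U$ and the marked vertices of column $j$ in order, and call a consecutive pair an \emph{ascent} if $t$ increases from the first to the second. The number of ascents is at most $u(E_j)$, and $u(E_j)\leq u(Z)+\kappa_j=\kappa_j$.

On column $0$, there is an ascent from $U$ to the first $\top$, and another from each $k\notin J$ to the next $\top$. So $1+N-|J|\leq\kappa_0$, which says that $|J|\geq K$. On column $j\geq1$, there is an ascent into each vertex whose mark lies in $J$. So $|J|+|J\cap\eta_j|\leq K+1$, and hence $|J\cap\eta_j|\leq1$. Thus $J$ is independent.
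\end{proof}

For $\theta\in\{0,1\}$, define $h^\theta$ on the outer cycle by
\[
z=[1,0]\ \text{ on the left path from $A_2$ to $T$},\qquad z(Z)=[\theta,0],\qquad z=0\ \text{ elsewhere.}
\]
This is a height function on the cycle. It differs from $g$ in giving color $2$ to two plus edges. One is $A_1\to A_2$. The other is $Z\to T$ if $\theta=0$ and $Z'\to Z$ if $\theta=1$.

\begin{lemma}\label{lem: complete}
The function $h^1$ extends to a height function on $\Gamma(H,K)$, and an extension can be found in polynomial time. If $H$ has an independent set of size $K$, then $h^0$ also extends.
\end{lemma}

\begin{proof}
If $\theta=0$, let $J$ be an independent set of size $K$. If $\theta=1$, let $J=\{1,\dots,K-1\}$. We prescribe $z$ at the endpoints of the links and then apply Lemma~\ref{lem: link}(2).

Set $t=1$ at the vertices marked $\top$ or marked by an element of $J$, and set $t=0$ at the other marked vertices. At a marked vertex, put $z=[u,w]$, where $u$ and $w$ count the ascents and descents of $t$ on its column up to that vertex, starting from $t(U)=0$. Then $u-w=t$, as required. Column $0$ has $1+N-|J|=\kappa_0+\theta$ ascents and one descent fewer. Column $j\geq1$ has $|J|+|J\cap\eta_j|\leq\kappa_j$ ascents and at most that many descents.

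Put $z(E_j)=[\kappa_j+\theta,\kappa_j]$. Both entries of $z$ then weakly increase along each column and stay between $0$ and $\mu$, so all links on the columns can be colored. Along the $(\kappa_j,0)$-link from $Z$ to $E_j$, the change is $[\kappa_j,\kappa_j]$, which is also allowed.

Finally, consider a wire from $A$ to $B$, with $z(A)=[u,w]$ and $z(B)=[u',w']$. Our choices give $t(A)=t(B)$. Put $z(V)=[\mu+t(A),\mu]$. The changes from $A$ to $V$ and from $B$ to $V$ are $[\mu-w,\mu-w]$ and $[\mu-w',\mu-w']$. Both links have length at least $\mu$, so both can be colored.
\end{proof}

\subsection{The leading term}

Let $\Delta_0$ be the triangulated disk that Proposition~\ref{prop: fill} produces from $\Gamma(H,K)$. Glue the disk $\Theta$ of Example~\ref{ex: theta} to the outside of $\Delta_0$ along their common path $U\to A_1\to A_2$. Let $G(H,K)$ be the web dual to the result. Its boundary faces, in order, are
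\[
U,\ B_1,\ B_2,\ A_2,\ \dots,\ L,\ \dots,\ T,\ Z,\ Z',\ \dots,\ R,\ \dots,\ U.
\]

\begin{lemma}\label{lem: one defect}
The web $G(H,K)$ has exactly one defect. If $n=3$, it has exactly one flat vertex.
\end{lemma}

\begin{proof}
The function $g$ of Example~\ref{ex: theta} and the extension in Proposition~\ref{prop: fill}(2) agree on $U,A_1,A_2$. Together they satisfy the hypotheses of Lemma~\ref{lem: recognize}, and every face is reached by an ascending path. So they give $\delta$, and the only defect is dual to $A_2\to B_2$. This edge lies on the outer cycle and belongs only to the triangle $A_2OB_2$. When $n=3$, Lemma~\ref{lem: recognize}(2) shows that no other triangle gives a flat vertex, and that $A_2$, $O$, and $B_2$ all have integral depth $2$.
\end{proof}

The functions $h^0$ and $h^1$ agree with the height function $h^A$ of Example~\ref{ex: theta} on $U,A_1,A_2$. Using $h^A$ on $\Theta$, each $h^\theta$ therefore prescribes the heights of all boundary faces of $G(H,K)$. Let $y_\theta$ be the corresponding monomial. These heights differ only at $Z$, so $y_0\prec y_1$.

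\begin{proposition}\label{prop: dichotomy}
The leading term of $G(H,K)$ is $y_0$ if $H$ has an independent set of size $K$, and it is $y_1$ otherwise. In either case, a stranding with monomial $y_1$ can be found in polynomial time.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: complete} and Proposition~\ref{prop: fill}(1), we can find a stranding with monomial $y_1$, and there is one with monomial $y_0$ if $H$ has an independent set of size $K$. Conversely, a stranding with monomial $y_0$ restricts to a height function on $\Gamma(H,K)$ with $t(L)=1$ and $u(Z)=0$. By Lemma~\ref{lem: sound}, it yields such a set. It remains to show that $x_S\preceq y_1$ implies $x_S\in\{y_0,y_1\}$.

Let $h=h_S$. The first two factors of $y_1$ are $x_{\lambda_2}$, which is the smallest possible. So $x_S$ has the same first two factors, and $h(B_2)=2\eps_1+2\eps_2$. Now $h(A_2)$ has the form $\eps_a+\eps_b$, and $h(B_2)-h(A_2)\in W_2$. This forces $h(A_2)=\eps_1+\eps_2$, so the third factors agree as well. From $A_2$ to $T$, each factor of $y_1$ is $x_{\lambda_1}$ or $x_{\lambda_{n-1}}$, again the smallest possible. Hence $h$ agrees with $h^1$ on all boundary faces up to $T$, and $z(T)=\eps_2-\eps_1$.

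Along each edge of the right path from $U$ to $T$, the change in $z$ is either zero or a negative root, of the form $\eps_a-\eps_1$ or $\eps_n-\eps_a$. The total change is the negative of a simple root. So exactly one edge contributes, and it is a plus edge of color $2$. If this edge is $Z\to T$, then $x_S=y_0$. If it is $Z'\to Z$, then $x_S=y_1$. If it comes earlier, then the boundary heights of $S$ are at most those of $y_1$ and are smaller at $Z'$. In that case $x_S\succ y_1$ by Lemma~\ref{lem: heights}, contrary to our assumption.
\end{proof}

\begin{theorem}\label{thm: hard}
Fix $n\geq3$, and consider $\sln$ webs with exactly one defect. If $n=3$, require also that they have exactly one flat vertex. For these webs:
\begin{enumerate}
\item[(i)] computing the leading term is NP-hard;
\item[(ii)] deciding whether a given stranding is a leading term stranding is coNP-complete.
\end{enumerate}
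\end{theorem}

\begin{proof}
The web $G(H,K)$ is built in polynomial time and lies in this class by Lemma~\ref{lem: one defect}. Proposition~\ref{prop: dichotomy} gives (i). It also produces a stranding that is a leading term stranding exactly when $H$ has no independent set of size $K$, so the problem in (ii) is coNP-hard. The problem lies in coNP because a stranding with a smaller monomial certifies a negative answer.
\end{proof}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, leading term strandings are not characterized by any condition that can be verified in polynomial time, even with the help of a certificate. For tame webs the leading term is easy to find, but the other terms are not.

\begin{corollary}\label{cor: occurrence}
For each $n\geq3$, it is NP-complete to decide whether a given monomial occurs in the vector of a given tame $\sln$ web. For $n=3$, this holds even for webs with no flat vertices.
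\end{corollary}

\begin{proof}
A stranding certifies a positive answer. The web dual to $\Delta_0$ is tame, and has no flat vertices when $n=3$, by Proposition~\ref{prop: fill}(2) and Lemma~\ref{lem: recognize}. By Proposition~\ref{prop: fill}(1) and Lemmas~\ref{lem: sound} and~\ref{lem: complete}, the monomial prescribed by $h^0$ occurs in its vector exactly when $H$ has an independent set of size $K$.
\end{proof}

\begin{remark}
For $n=3$, Corollary~\ref{cor: occurrence} says that extending an edge-$3$-coloring from the boundary edges of a web is NP-complete. Our webs have long boundaries. The result therefore leaves open the conjecture of \textup{\cite{DMSS}} that this extension problem is solvable in polynomial time when the length of the boundary is fixed.
\end{remark}

\section{Strand reversal for \texorpdfstring{$\sln$}{sln} webs}\label{sec: reversal}

We return to arbitrary $n\geq2$. By \eqref{eq: balance} with $q=n$, the map $F\mapsto\beta_n(\tau(F))=\lambda_{\tau(F)}$ is a height function on every web. Let $S^\circ$ be its stranding. The property of $S^\circ$ that we need is that, for any $i\neq j$, the $i$th coordinate of the height minus the $j$th takes at most two values.

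\begin{lemma}\label{lem: level}
Let $\gamma$ be an $(i,j)$-strand of $S$, and let $\varphi(F)=h_S(F)_i-h_S(F)_j$. There is an integer $a$ such that every edge of $\gamma$ separates a face with $\varphi=a$ from a face with $\varphi=a+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: heights}, $\varphi$ increases by $1$ when we cross $\gamma$ from its left to its right, and it is unchanged across edges that lie on no $(i,j)$-strand. At each trivalent vertex of $\gamma$, the third edge is of the latter kind. So $\varphi$ is constant along each side of $\gamma$.
\end{proof}

\begin{theorem}\label{thm: reversal}
Let $G$ be an $\sln$ web with $f$ bounded faces. Every stranding of $G$ can be carried to $S^\circ$ by at most $\lfloor n/2\rfloor f$ strand reversals, and such a sequence can be found in polynomial time. For all $n$ and $f$, there is a web for which this bound cannot be lowered, whichever stranding is used in place of $S^\circ$.
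\end{theorem}

\begin{proof}
Choose a spanning tree of $G^*$, and order the faces, starting with $U$, so that each bounded face is joined by a tree edge to an earlier face. We correct the labels of the tree edges in this order. Suppose the current stranding $S$ agrees with $S^\circ$ on the tree edges of all faces before $B$. Then $h_S$ and $h_{S^\circ}$ agree on all those faces. Let $e$ be the edge of $G$ dual to the tree edge that joins $B$ to an earlier face $A$. Let $b$ and $b^\circ$ be the binary vectors representing the changes in $h_S$ and $h_{S^\circ}$ from $A$ to $B$.

If $b\neq b^\circ$, choose $i$ and $j$ with $b_i=b^\circ_j=1$ and $b_j=b^\circ_i=0$. Let $\varphi$ and $\varphi^\circ$ be the $i$th coordinate minus the $j$th for $h_S$ and $h_{S^\circ}$, and put $a=\varphi(A)=\varphi^\circ(A)$. Then $\varphi(B)=a+1$ and $\varphi^\circ(B)=a-1$. Since $\varphi^\circ$ takes at most two values, $\varphi^\circ\leq a$ everywhere. Hence $\varphi\leq a$ on all faces before $B$.

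Let $\gamma$ be the strand of $S$ through $e$ for the pair $\{i,j\}$. By Lemma~\ref{lem: level}, every edge of $\gamma$ borders a face with $\varphi=a+1$. So $\gamma$ contains none of the edges already corrected. Reversing $\gamma$ leaves those edges alone and reduces by two the number of positions in which $b$ and $b^\circ$ differ. These vectors have the same number of ones, so they differ in at most $2\lfloor n/2\rfloor$ positions. Thus at most $\lfloor n/2\rfloor$ reversals correct $e$. Once all $f$ tree edges are correct, the heights agree everywhere and $S=S^\circ$.

For the last claim, take $f$ disjoint arcs of weight $\lfloor n/2\rfloor$. The labels of the arcs are independent, and a reversal moves a single $1$ in a single label. Given any stranding, choose a second one whose label on each arc has support disjoint from that of the first. The two are $\lfloor n/2\rfloor f$ reversals apart.
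\end{proof}

Combining this with Theorems~\ref{thm: depth} and~\ref{thm: hard} answers the algorithmic questions at the end of \cite{Bo}.

\begin{corollary}\label{cor: reversal}
Any two strandings of an $\sln$ web are joined by at most $2\lfloor n/2\rfloor f$ strand reversals, which can be found in polynomial time. For tame webs, such a sequence from any stranding to a leading term stranding can be found in polynomial time. For $n\geq3$ and webs with one defect, no polynomial-time algorithm finds a sequence of reversals from a given stranding to a leading term stranding, unless $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

\begin{proof}
Each reversal can be undone by another, so we may pass through $S^\circ$. For a tame web, take the target to be the stranding of Theorem~\ref{thm: depth}(iii). An algorithm as in the last statement, started at $S^\circ$, would compute the leading term, which is NP-hard by Theorem~\ref{thm: hard}.
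\end{proof}

The bound for an arbitrary pair of strandings is within a factor of two of optimal. We do not know whether that factor can be removed.

\begin{thebibliography}{99}

\bibitem{AC} A.~S. Asratian and C.~J. Casselgren, \emph{The edge chromatic transformation index of graphs}, arXiv:2512.01614.

\bibitem{BDG} V.~Bazier-Matte, G.~Douville, A.~Garver, R.~Patrias, H.~Thomas, and E.~Y{\i}ld{\i}r{\i}m, \emph{Leading terms of $SL_3$ web invariants}, Int. Math. Res. Not. IMRN (2022).

\bibitem{bH} s.-m. belcastro and R.~Haas, \emph{Counting edge-Kempe-equivalence classes for 3-edge-colored cubic graphs}, Discrete Math. \textbf{325} (2014), 77--84.

\bibitem{Bo} M.~Bo, M.~Burns, J.~Chen, B.~Marsho, J.~Martin, J.~Mawn, B.~Mohren, H.~M. Russell, C.~Sales, and L.~Wong, \emph{Leading term strandings for webs}, arXiv:2608.27425.

\bibitem{DMSS} Z.~Dvo\v{r}\'ak, B.~Moore, M.~Seifrtov\'a, and R.~\v{S}\'amal, \emph{Precoloring extension in planar near-Eulerian-triangulations}, arXiv:2312.13061.

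\bibitem{Fisk} S.~Fisk, \emph{Geometric coloring theory}, Adv. Math. \textbf{24} (1977), 298--340.

\bibitem{Fon} B.~Fontaine, \emph{Generating basis webs for $SL_n$}, Adv. Math. \textbf{229} (2012), 2792--2817.

\bibitem{FKK} B.~Fontaine, J.~Kamnitzer, and G.~Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013), 1871--1912.

\bibitem{Karp} R.~M. Karp, \emph{Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem{KK} M.~Khovanov and G.~Kuperberg, \emph{Web bases for $\mathrm{sl}(3)$ are not dual canonical}, Pacific J. Math. \textbf{188} (1999), 129--153.

\bibitem{Kup} G.~Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem{LP} T.~Lam and A.~Postnikov, \emph{Alcoved polytopes I}, Discrete Comput. Geom. \textbf{38} (2007), 453--478.

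\bibitem{Marx} D.~Marx, \emph{NP-completeness of list coloring and precoloring extension on the edges of planar graphs}, J. Graph Theory \textbf{49} (2005), 313--324.

\bibitem{RT} H.~M. Russell and J.~Tymoczko, \emph{Stranding $\mathfrak{sl}_n$ webs}, arXiv:2510.12035.

\bibitem{Thu} W.~P. Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly \textbf{97} (1990), 757--773.

\end{thebibliography}

\end{document}
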